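\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\Rs}{\mathbb{R}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{On the Gap Between Global and Universal Rigidity\\ of Bar Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a generic bar framework in $\Rs^r$, a single stress matrix decides both global rigidity in $\Rs^r$ and universal rigidity. We study the dimensions between these two extremes. First, for every $s\geq r$ we construct an open set of frameworks in $\Rs^r$ that are globally rigid in $\Rs^s$ but not in $\Rs^{s+1}$. For generic frameworks with $m$ edges, the least dimension in which global rigidity implies universal rigidity is $\sqrt{2m}+O(r)$. Second, for every fixed $s>r$, it is NP-hard to distinguish frameworks that are not globally rigid in $\Rs^{r+1}$ from frameworks that are globally rigid in $\Rs^s$, even if the answer is promised to survive all perturbations of a fixed size. Third, if genericity is weakened to general position, then certifying universal rigidity can take a number of stress matrices linear in the number of vertices.
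\end{abstract}

\section{Introduction}

A {\em bar framework} $(G,p)$ in $\Rs^r$ consists of a simple connected graph $G=(V,E)$ on $n$ vertices and a {\em configuration} $p$, which assigns a point $p^v\in\Rs^r$ to each vertex $v$. A framework $(G,q)$, in any dimension, is {\em equivalent} to $(G,p)$ if
\[
\|q^v-q^w\|=\|p^v-p^w\|\quad\text{for each }\{v,w\}\in E,
\]
and it is {\em congruent} to $(G,p)$ if this holds for all $v,w\in V$. For $s\geq r$, we call $(G,p)$ {\em globally rigid in $\Rs^s$} if each equivalent framework in $\Rs^s$ is congruent to it. The requirement gets stronger as $s$ grows, and $(G,p)$ is {\em universally rigid} if it holds for all $s$.

A configuration is {\em generic} if its coordinates satisfy no non-zero polynomial with rational coefficients. It is in {\em general position} if any $r+1$ of its points are affinely independent. A {\em stress matrix} of $(G,p)$ is a symmetric $n\times n$ matrix $\Omega$ that vanishes at the missing edges of $G$ and satisfies $\sum_w\Omega_{vw}=0$ and $\sum_w\Omega_{vw}p^w=0$ for each $v$. For generic frameworks, the weakest and the strongest of the above properties are well understood.

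\begin{thm}[Connelly \cite{con05}; Gortler, Healy and Thurston \cite{ght}]\label{thmght}
A generic framework in $\Rs^r$ with $n\geq r+2$ is globally rigid in $\Rs^r$ if and only if it has a stress matrix of rank $n-r-1$.
\end{thm}

\begin{thm}[Connelly \cite{con82,con05}; Gortler and Thurston \cite{gt}]\label{thmgt}
A generic framework in $\Rs^r$ with $n\geq r+2$ is universally rigid if and only if it has a positive semidefinite stress matrix of rank $n-r-1$.
\end{thm}

The first condition can be tested in randomized polynomial time, and the second is a semidefinite feasibility problem. Two questions arise.

The first concerns the dimensions in between. One way to recover a configuration from its edge lengths is to relax the dimension, either completely \cite{sy} or by a small amount (see, e.g., \cite{yz}). A relaxation to $\Rs^s$ is exact precisely when the framework is globally rigid in $\Rs^s$. Does global rigidity in a few extra dimensions already imply universal rigidity for generic frameworks? If not, does it have a characterization like those above?

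The second concerns genericity. Alfakih and Ye \cite{ay} proved that the ``if'' part of Theorem \ref{thmgt} needs only general position, and Alfakih and Nguyen \cite{an} extended this to tensegrities whose vertex neighborhoods affinely span $\Rs^r$. The ``only if'' part fails in general position, by an example of Connelly and Whiteley recorded in \cite{an}; see also \cite{ladder}. However, Connelly and Gortler \cite{cg} showed that every universally rigid framework is certified by a finite sequence of matrices. Does general position at least keep this sequence short?

In this paper we answer these questions negatively, in every dimension $r$. The dimension needed to rule out all equivalent frameworks is determined up to an additive $O(r)$, the intermediate problems are shown to be NP-hard, and the worst-case length of a certificate is determined up to a constant factor. These are worst-case results. We do not characterize the graphs for which the ``only if'' part of Theorem \ref{thmgt} holds in general position.

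The closest earlier results are the following. Saxe \cite{saxe} proved that global rigidity is NP-hard for special edge lengths, and Theorem \ref{thmght} shows that genericity removes this difficulty in $\Rs^r$. Garamv\"olgyi \cite{gar} proved hardness for recognizing the tensegrity graphs all of whose generic realizations are globally rigid. Hardness with a gap between the ranks is known for positive semidefinite matrix completion \cite{hmrw,ch}, where the data are not required to come from a generic framework. Tanigawa \cite{tan} constructed completion problems whose certificates have linear length, with no requirement of general position; the chain in Section \ref{secchain} follows the idea of his examples and of Sturm's \cite{sturm}. We also use two standard devices: a path of two collinear bars acts as a cable or a strut (compare \cite{djs}), and equivalent frameworks can be moved to a cone by the Pogorelov map \cite{cw}.

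Section \ref{secmain} states the main results, and Section \ref{secpre} collects the tools. Section \ref{secrods} describes the frameworks equivalent to a union of collinear cliques. Section \ref{secline} uses this description to build three families on the line, and Section \ref{secproof} derives the main results from them.

\subsection{Notation}

We write $\one$ for the all-ones vector, $e^i$ for the standard unit vectors, $N(v)$ for the set of neighbors of $v$, and $[L]$ for $\{1,\ldots,L\}$. A configuration on the line is a vector $x=(x_v)\in\Rs^V$. A configuration is {\em within $\delta$} of another if corresponding coordinates differ by at most $\delta$. The {\em box} $\Bx(x^0,\delta)$ consists of all $x$ within $\delta$ of $x^0$. Given $(G,p)$ and a configuration $q$, the maximum of $\bigl|\|q^v-q^w\|^2-\|p^v-p^w\|^2\bigr|$ over all edges is denoted by $\mathrm{err}(q)$, and its maximum over all pairs by $\mathrm{dist}(q)$. Finally, $f\asymp g$ means that $f=O(g)$ and $g=O(f)$.

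\section{Main Results}\label{secmain}

Each additional dimension gives a strictly stronger property, even for generic frameworks.

\begin{thm}\label{thmA}
For all $r,k\geq1$ there are a graph $G$ with $7k+r+2$ vertices and $k^2/2+O(rk+r^2)$ edges, and a non-empty open set $U$ of configurations in $\Rs^r$, such that for each $p\in U$:
\begin{enumerate}
\item $(G,p)$ is globally rigid in $\Rs^{r+k-1}$.
\item $(G,p)$ is not globally rigid in $\Rs^{r+k}$.
\end{enumerate}
\end{thm}

Generic configurations are dense, so $U$ contains some. Thus a generic framework on $n$ vertices can be globally rigid in dimension $n/7-O(1)$ without being universally rigid. In terms of the number of edges, the construction is optimal up to an additive term.

\begin{cor}\label{corA}
Let $s_r(m)$ be the least $s\geq r$ such that every generic framework in $\Rs^r$ with at most $m$ edges that is globally rigid in $\Rs^s$ is universally rigid. Then $s_r(m)=\sqrt{2m}+O(r)$.
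\end{cor}

The next theorem shows that the tractability of generic global rigidity is lost as soon as one dimension is added.

\begin{thm}\label{thmB}
For all fixed $s>r\geq1$ there is a constant $\delta>0$ such that it is NP-hard, given a graph $G$ and a rational configuration $p^0$ in $\Rs^r$, to distinguish between the following two cases.
\begin{enumerate}
\item For no $p$ within $\delta$ of $p^0$ is $(G,p)$ globally rigid in $\Rs^{r+1}$.
\item For each $p$ within $\delta$ of $p^0$, $(G,p)$ is globally rigid in $\Rs^{s}$.
\end{enumerate}
This remains true if the coordinates of $p^0$ lie in a fixed finite set, and all these frameworks $(G,p)$ are promised to be globally rigid in $\Rs^r$.
\end{thm}

Hence the problem stays hard when every point is perturbed at random by an amount that does not shrink with $n$.

For the last result, let $(G,p)$ be universally rigid. Let $P$ be the matrix whose rows are the points $p^v$, translated so that $P^T\one=0$. A {\em certificate of length $h$} is a sequence of symmetric matrices $\Omega_1,\ldots,\Omega_h$, with subspaces $W_0=\one^\perp$ and $W_j=\{z\in W_{j-1}:z^T\Omega_jz=0\}$, such that:
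\begin{enumerate}
\item Each $\Omega_j$ vanishes at the missing edges, $\Omega_j\one=0$, and $\mathrm{trace}(\Omega_jPP^T)=0$.
\item Each $\Omega_j$ is positive semidefinite on $W_{j-1}$, and $W_h$ is the column space of $P$.
\end{enumerate}
Certificates exist by \cite{cg}, and the least length is the {\em singularity degree} of $(G,p)$; see \cite{tan}. If $p$ affinely spans $\Rs^r$, then the singularity degree is at most $n-r-1$, and a certificate of length one is a positive semidefinite stress matrix of rank $n-r-1$.

\begin{thm}\label{thmC}
For all $r\geq1$ and $k\geq3$ there is a universally rigid framework $(G,p)$ in general position in $\Rs^r$, on fewer than $18k+r$ vertices, such that:
\begin{enumerate}
\item There are configurations $q$ with $\mathrm{dist}(q)>0$ tending to $0$ and
\[
\mathrm{err}(q)=O\bigl(\mathrm{dist}(q)^{1+2^{k-2}}\bigr).
\]
\item The singularity degree of $(G,p)$ is at least $k-1$.
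\end{enumerate}
\end{thm}

\section{Preliminaries}\label{secpre}

We shall use three published results.

\begin{thm}[Barvinok \cite{bar}]\label{thmbar}
Each framework with $m$ edges is equivalent to a framework in dimension $\lfloor(\sqrt{8m+1}-1)/2\rfloor$.
\end{thm}

The second is Sturm's error bound, specialized to frameworks.

\begin{thm}[Sturm \cite{sturm}]\label{thmsturm}
If a universally rigid framework has singularity degree $h$, then $\mathrm{dist}(q)=O(\mathrm{err}(q)^{2^{-h}})$ over all $q$ with $\mathrm{dist}(q)\leq1$.
\end{thm}

A {\em label cover instance} with alphabet $[L]$ is a bipartite graph without isolated vertices, with a map $\pi_{uw}:[L]\to[L]$ for each edge $uw$, where $u$ lies on the first side. A labeling $(\ell_u)$ {\em satisfies} $uw$ if $\pi_{uw}(\ell_u)=\ell_w$. The {\em value} of the instance is the largest fraction of edges satisfied by one labeling.

\begin{thm}[Arora et al.\ \cite{almss}; Raz \cite{raz}]\label{thmraz}
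For each $\epsilon>0$ there is an $L$ such that it is NP-hard to distinguish label cover instances with alphabet $[L]$ and value $1$ from those of value less than $\epsilon$.
\end{thm}

\subsection{Cones}

All our frameworks are first built on the line, with a distinguished vertex $o$. Let $G^{(r)}$ be obtained from $G$ by adding $r-1$ {\em axis vertices}, adjacent to each other and to all of $V$. In particular $G^{(1)}=G$.

Let $r\geq2$. We call $x\in\Rs^V$ a {\em shadow} of a configuration $p$ of $G^{(r)}$ in $\Rs^r$ if, after an isometry, the axis points affinely span $\{0\}\times\Rs^{r-2}$ and
\[
p^v=(\lambda_vx_v,\lambda_v,z^v)\quad\text{with }\lambda_v>0\text{ and }z^v\in\Rs^{r-2},\quad\text{for each }v\in V.
\]

\begin{lem}\label{lemshadow}
Let $x$ be a shadow of $p$, and let $s\geq r$. Up to isometry, the configurations $q$ in $\Rs^s$ that preserve the lengths of all edges at axis vertices are exactly those that fix the axis points and have
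\[
q^v=(\lambda_vQ^v,z^v),\qquad Q^v\in\Rs^{s-r+2},\qquad\|Q^v\|^2=1+x_v^2.
\]
For such $q$ and all $v,w\in V$,
\begin{equation}\label{eqshadow}
\|q^v-q^w\|^2-\|p^v-p^w\|^2=\lambda_v\lambda_w\bigl(\|Q^v-Q^w\|^2-(x_v-x_w)^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
The axis vertices form a clique, so an isometry returns them to their original positions. The distances from a point to them determine, and are determined by, its projection onto their affine span and its distance from that span. Both sides of (\ref{eqshadow}) equal $2\lambda_v\lambda_w(1+x_vx_w-Q^v\cdot Q^w)$.
\end{proof}

The following two properties on the line pass to all dimensions.

\begin{defn}
Let $\Bx=\Bx(x^0,\delta)$, where $x^0_o=0$.
\begin{enumerate}
\item $(G,\Bx)$ is {\em $k$-stiff} if, for each $x\in\Bx$ and each $(G,q)$ equivalent but not congruent to $(G,x)$, the vectors $q^v-q^o$, $v\in N(o)$, span a space of dimension greater than $k$.
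\item $(G,\Bx)$ is {\em $k$-liftable} if, for each $\epsilon>0$, there is a continuous map $x\mapsto q(x)$ from $\Bx$ to configurations in $\Rs^{k+1}$ such that $(G,q(x))$ is equivalent but not congruent to $(G,x)$, and $\|q^v(x)-x_ve^1\|\leq\epsilon$ for all $v$.
\end{enumerate}
\end{defn}

The {\em standard lift} of $x^0$ to $\Rs^r$ is $x^0$ itself if $r=1$. For $r\geq2$ it places $v\in V$ at $(x^0_v,1,0,\ldots,0)$ and the axis vertices at $0,e^3,\ldots,e^r$.

\begin{lem}\label{lemcone}
There is a $\delta'>0$, depending only on $r$, $\delta$ and a bound on the coordinates of $x^0$, such that the following hold for each $p$ within $\delta'$ of the standard lift of $x^0$.
\begin{enumerate}
\item If $(G,\Bx)$ is $k$-stiff, then $(G^{(r)},p)$ is globally rigid in $\Rs^{r+k-1}$.
\item If $(G,\Bx)$ is $k$-liftable, then $(G^{(r)},p)$ is not globally rigid in $\Rs^{r+k}$.
\end{enumerate}
\end{lem}

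\begin{proof}
For $r=1$ take $\delta'=\delta$. Let $r\geq2$. A configuration $p$ near the standard lift has a shadow $x'$ near $x^0$, and by rotating about the axis we may assume that $x'_o=0$. The number $x'_v$ is then a continuous function of $p^v$, $p^o$ and the axis points alone. So we can choose $\delta'$, independently of $n$, such that $x'$ is within $\delta/2$ of $x^0$.

Suppose that $(G,\Bx)$ is $k$-stiff, and that $(G^{(r)},p)$ has an equivalent, non-congruent framework in $\Rs^s$. By Lemma \ref{lemshadow}, it gives a framework $(G,Q)$ in $\Rs^{s-r+2}$ that is equivalent but not congruent to $(G,x')$. For $v\in N(o)$ we have $Q^v\cdot Q^o=1+x'_vx'_o=1=Q^o\cdot Q^o$. Thus the vectors $Q^v-Q^o$ lie in the hyperplane orthogonal to $Q^o$. Hence $s-r+1>k$, which proves the first statement.

Now suppose that $(G,\Bx)$ is $k$-liftable, and take $q(x)$ for a small $\epsilon$. Put
\[
f_v=\tfrac14\bigl(\|q^v(x)\|^2-x_v^2\bigr),\qquad\phi(x)_v=\frac{x_v}{1+f_v},\qquad Q^v=\frac{(q^v(x),\,1-f_v)}{1+f_v}\in\Rs^{k+2}.
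\]
If $\epsilon$ is small enough, then $1+f_v>0$ and $\phi(x)$ is within $\delta/2$ of $x$ throughout $\Bx$. The map $x\mapsto x'+x-\phi(x)$ then sends $\Bx$ into itself. By Brouwer's theorem, $\phi(x)=x'$ for some $x\in\Bx$. For this $x$ and all $v,w\in V$, expanding gives
\[
1+x'_vx'_w-Q^v\cdot Q^w=\frac{\|q^v(x)-q^w(x)\|^2-(x_v-x_w)^2}{2(1+f_v)(1+f_w)}.
\]
The right side vanishes if $v=w$ or $\{v,w\}\in E$, but not for all pairs. So Lemma \ref{lemshadow} gives an equivalent, non-congruent framework in $\Rs^{r+k}$.
\end{proof}

\section{Rods and Links}\label{secrods}

A {\em rod} of a framework $(G,x)$ on the line is a clique whose vertices are not all at one point. If $q$ preserves the distances within a rod $A$, then there is a unique unit vector $d_A$, the {\em direction} of $A$, such that
\[
q^v-q^w=(x_v-x_w)\,d_A\quad\text{for all }v,w\in A.
\]
A {\em tree of rods} is a list of rods in which each rod after the first meets the union of the earlier ones in exactly one vertex. Its directions can be prescribed arbitrarily, and they determine the positions of its vertices up to translation. These positions are congruent to those given by $x$ if and only if all the directions are equal.

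Although the directions are unit vectors, an additional edge imposes a {\em homogeneous} equation on their differences.

\begin{lem}\label{lemrods}
Let rods $A$ and $B$ meet a rod $M$ in vertices $o_1$ and $o_2$ respectively, and let $v\in A$ and $w\in B$. Put
\[
\alpha=x_v-x_{o_1},\quad\mu=x_{o_2}-x_{o_1},\quad\beta=x_{o_2}-x_w,\quad y=d_A-d_M,\quad y'=d_B-d_M.
\]
Then
\begin{equation}\label{eqrods}
\|q^v-q^w\|^2-(x_v-x_w)^2=\alpha\mu\|y\|^2+\beta\mu\|y'\|^2-\alpha\beta\|y-y'\|^2.
\end{equation}
\end{lem}

\begin{proof}
We have $q^v-q^w=\alpha d_A-\mu d_M+\beta d_B$ and $x_v-x_w=\alpha-\mu+\beta$. Expand, using $d\cdot d'=1-\|d-d'\|^2/2$ for unit vectors $d$ and $d'$.
\end{proof}

If $\alpha,\beta>0$, then (\ref{eqrods}) has the same sign as
\begin{equation}\label{eqphi}
\Phi=2\,y\cdot y'-c_1\|y\|^2-c_2\|y'\|^2,\qquad c_1=1-\mu/\beta,\quad c_2=1-\mu/\alpha.
\end{equation}

\begin{defn}
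In the setting of Lemma \ref{lemrods}, let $x^0_{o_1}=0$, $x^0_{o_2}=1$ and $-1<c<1$. A {\em $c$-link} between $A$ and $B$ joins vertices $v\in A$ and $w\in B$ with
\[
x^0_v=\frac1{1-c},\qquad x^0_w=\frac{-c}{1-c}.
\]
It is of one of three kinds. A {\em $c$-bar} is the edge $\{v,w\}$. A {\em $c$-cable} is a path $v,z,w$ through a new vertex $z$ with $x^0_z=(x^0_v+x^0_w)/2$. A {\em $c$-strut} is such a path with $x^0_z=x^0_v+1$.
\end{defn}

Thus all edges are bars, despite the names. At $x^0$ we have $x^0_v>x^0_w$, $\alpha,\beta>0$ and $c_1=c_2=c$. We call $\delta$ {\em admissible} if, throughout $\Bx(x^0,\delta)$, each rod remains a rod, and each link has $\alpha,\beta>0$ and keeps the strict order of its vertices. This holds for all small $\delta$. Moreover, $c_1$ and $c_2$ tend to $c$ uniformly as $\delta\to0$.

\begin{lem}\label{lemlinks}
Let $G$ be the union of a tree of rods and a set of links, let $\delta$ be admissible, and let $\Bx=\Bx(x^0,\delta)$. Consider the relations
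\begin{equation}\label{eqrel}
\Phi=0\text{ for each $c$-bar},\quad\Phi\leq0\text{ for each $c$-cable},\quad\Phi\geq0\text{ for each $c$-strut}.
\end{equation}
\begin{enumerate}
\item If $x\in\Bx$ and $(G,q)$ is equivalent to $(G,x)$, then the directions satisfy (\ref{eqrel}). If they are all equal, then $(G,q)$ is congruent to $(G,x)$.
\item Suppose that for each $\epsilon>0$ there are directions in $\Rs^{k+1}$, depending continuously on $x\in\Bx$, that satisfy (\ref{eqrel}), lie within $\epsilon$ of $e^1$, and are never all equal. Then $(G,\Bx)$ is $k$-liftable.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a path $v,z,w$ whose edges have lengths $a$ and $b$. The vertex $z$ can be placed if and only if
\[
|a-b|\leq\|q^v-q^w\|\leq a+b.
\]
For a cable, $|a-b|<x_v-x_w=a+b$. For a strut, $|a-b|=x_v-x_w<a+b$. Together with Lemma \ref{lemrods}, this gives (\ref{eqrel}). If all directions are equal, then each triangle $v,z,w$ is degenerate, and so $z$ is forced into its original position. This proves the first statement.

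For the second, put $q^o=x_oe^1$ and place the rods along the given directions. For each cable or strut, one of the two triangle inequalities holds by (\ref{eqrel}), and the other holds if $\epsilon$ is small. Place $z$ in the plane through $q^v$ and $q^w$ that contains the direction $e^2$, on the side of the line $q^vq^w$ to which $e^2$ points. The resulting configuration is continuous in $x$, and it tends to $x$ uniformly as $\epsilon\to0$.
\end{proof}

In particular, a $0$-bar makes $y$ and $y'$ nearly orthogonal, and a $c$-cable with $c$ near $-1$ makes $y'$ nearly equal to $-y$.

\section{Three Families of Frameworks on the Line}\label{secline}

\subsection{A Prescribed Dimension}

\begin{lem}\label{lemA}
For each $k\geq1$ there are a graph $G$ with $7k+3$ vertices and $\binom k2+13k+2$ edges, and a box $\Bx$, such that $(G,\Bx)$ is both $k$-stiff and $k$-liftable.
\end{lem}

\begin{proof}
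Take a rod $M=\{o,o'\}$ with $x^0_o=0$ and $x^0_{o'}=1$. Attach rods $A_1,\ldots,A_k$ at $o$ and rods $B_0,\ldots,B_k$ at $o'$. Let $\gamma=1/(2k)$, let $\eta>0$ be small, and add:
\begin{itemize}
\item[(i)] a $(-1+\eta)$-cable between $A_i$ and $B_i$, for $1\leq i\leq k$;
\item[(ii)] a $0$-bar between $A_i$ and $B_j$, for $1\leq i<j\leq k$;
\item[(iii)] a $\gamma$-strut between $A_i$ and $B_0$, for $1\leq i\leq k$.
\end{itemize}
On each rod, links of the same type share their end vertex. Thus, besides $o$ or $o'$, we give three vertices to each $A_i$, two to each $B_j$ with $j\geq1$, and one to $B_0$. With the $2k$ middle vertices of the paths, this gives the stated counts. Write $y_i=d_{A_i}-d_M$ and $y'_j=d_{B_j}-d_M$.

We first show that $(G,\Bx)$ is $k$-stiff for some $\eta$ and some admissible $\delta$. If not, there is a sequence with $\eta,\delta\to0$ of equivalent, non-congruent frameworks in $\Rs^n$ for which $d_M,y_1,\ldots,y_k$ are linearly dependent. We may assume that $d_M=e^1$. By Lemma \ref{lemlinks}, the vectors $y_i,y'_j$ are not all zero. Divide them by the largest of their norms, and pass to limits $u_i,u'_j$, not all zero. Since (\ref{eqrel}) is homogeneous,
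\[
\|u_i+u'_i\|^2\leq0,\qquad u_i\cdot u'_j=0\ \ (i<j),\qquad2\,u_i\cdot u'_0\geq\gamma\bigl(\|u_i\|^2+\|u'_0\|^2\bigr).
\]
The last inequality shows that $u_i=0$ if and only if $u'_0=0$. Hence $u_1,\ldots,u_k$ are non-zero and pairwise orthogonal. Moreover, $y\cdot e^1=-\|y\|^2/2\leq0$ whenever $e^1+y$ is a unit vector. So $u_i\cdot e^1\leq0$ and $u'_i\cdot e^1\leq0$, and $u'_i=-u_i$ gives $u_i\cdot e^1=0$. Thus $e^1,u_1,\ldots,u_k$ are linearly independent, a contradiction.

Fix such an $\eta$. For $\xi\in\Rs^k$ and small $\sigma$, let
\[
d(\sigma,\xi)=\Bigl(\sqrt{1-\sigma^2\|\xi\|^2},\ \sigma\xi\Bigr)\in\Rs^{k+1}.
\]
Put $d_M=e^1$, $d_{A_i}=d(\sigma,\xi_i)$ and $d_{B_j}=d(\sigma,\xi'_j)$. The vector $(d(\sigma,\xi)-e^1)/\sigma$ extends smoothly to $\sigma=0$, with value $(0,\xi)$. So each $\Phi/\sigma^2$ is smooth in $x$, $\sigma$ and the vectors $\xi_i,\xi'_j$. At $x=x^0$ and $\sigma=0$, take
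\[
\xi_i=e^i,\qquad\xi'_i=-e^i\quad(1\leq i\leq k),\qquad\xi'_0=\one/\sqrt k.
\]
There $\Phi/\sigma^2$ equals $-2\eta<0$ for type (i), $0$ for type (ii), and $2/\sqrt k-2\gamma>0$ for type (iii). Regard the $i$th coordinates of the vectors $\xi'_j$, for $1\leq i<j$, as unknowns. The Jacobian of the equations of type (ii) with respect to them is $2I$. By the implicit function theorem, these equations have a continuous solution for $(x,\sigma)$ near $(x^0,0)$, and the strict inequalities persist. After decreasing $\delta$, Lemma \ref{lemlinks} shows that $(G,\Bx)$ is $k$-liftable.
\end{proof}

\subsection{Encoding Label Cover}

\begin{lem}\label{lemB}
Fix $k$ and $L$. There are a constant $\delta>0$ and a polynomial-time algorithm with the following property. Given a label cover instance with alphabet $[L]$, it produces a graph $G$ and a configuration $x^0$, with coordinates in a fixed finite set of rationals, such that for $\Bx=\Bx(x^0,\delta)$:
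\begin{enumerate}
\item $(G,\Bx)$ is $1$-stiff.
\item If the value is $1$, then $(G,\Bx)$ is $1$-liftable.
\item If the value is less than $1/k^2$, then $(G,\Bx)$ is $k$-stiff.
\end{enumerate}
\end{lem}

\begin{proof}
{\em The construction.} Take rods $O$ and $I$, and a rod $(u,S)$ for each vertex $u$ of the instance and each $S\subseteq[L]$. These are the {\em main rods}. They all share the vertex $o$ at position $0$, and each has a vertex of its own at position $1$. We list triples $(A,M,C)$ of main rods, each of which will force a nearly right angle at $d_M$.
\begin{itemize}
\item[(a)] $(O,M,I)$ for each main rod $M\neq O,I$.
\item[(b)] For each $u$ and all disjoint non-empty $S,T\subseteq[L]$, the four triples of consecutive terms in the cyclic sequence $(u,\emptyset)$, $(u,S)$, $(u,S\cup T)$, $(u,T)$.
\item[(c)] $(A,M,A)$, where $(A,M)$ is $((u,\emptyset),O)$ or $((u,[L]),I)$ for a vertex $u$, or is $((u,\pi_{uw}^{-1}(\ell)),(w,\{\ell\}))$ for an edge $uw$ and a label $\ell$.
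\end{itemize}
Let $0<\eta\leq1/144$ be a rational constant, to be chosen below in terms of $k$ and $L$. For each triple $(A,M,C)$, attach a new rod $B$ to $M$ at position $1$. Join $A$ to $B$ by a $(-1+\eta)$-cable. Join $C$ to $B$ by an $\eta$-cable and by a $(-\eta)$-strut. Choose an admissible $\delta$ such that, for each $c$-link, $c_1$ and $c_2$ stay within $\eta/2$ of $c$. Only three values of $c$ occur, so $\delta$ depends only on $\eta$.

{\em Right angles.} Let $x\in\Bx$, and let $(G,q)$ be equivalent to $(G,x)$. For a triple, put $y=d_A-d_M$, $y'=d_B-d_M$ and $y''=d_C-d_M$. By (\ref{eqrel}),
\begin{equation}\label{eqtie}
\|y+y'\|^2\leq2\eta\bigl(\|y\|^2+\|y'\|^2\bigr),\qquad|y''\cdot y'|\leq\eta\bigl(\|y''\|^2+\|y'\|^2\bigr).
\end{equation}
Since $\|y'\|^2\leq2\|y\|^2+2\|y+y'\|^2$, the first inequality gives $\|y'\|^2\leq3\|y\|^2$, and then $\|y+y'\|^2\leq8\eta\|y\|^2$. Therefore
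\begin{equation}\label{eqright}
|y\cdot y''|\leq|y'\cdot y''|+\|y+y'\|\,\|y''\|\leq3\sqrt\eta\,\bigl(\|y\|^2+\|y''\|^2\bigr).
\end{equation}
Let $\Delta=\|d_I-d_O\|$. For a triple of type (a), (\ref{eqright}) gives
\[
\Delta^2=\|y-y''\|^2\geq\tfrac12\bigl(\|y\|^2+\|y''\|^2\bigr).
\]
Hence $\|d_M-d_O\|^2\leq2\Delta^2$ for each main rod $M$. If $\Delta=0$, then all main rods have the same direction. So do the other rods, because $\|y'\|^2\leq3\|y\|^2$. Thus $\Delta>0$ unless $(G,q)$ is congruent to $(G,x)$.

{\em Statement 1.} Suppose that the directions of the main rods span a line, so that $d_A=\pm d_M$ in each triple. If $d_A=-d_M$, then $y=-2d_M$ and $y\cdot y'=\|y'\|^2\geq0$, contrary to (\ref{eqtie}). So $d_A=d_M$ in each triple. The triples $(O,(u,[L]),I)$ and $((u,[L]),I,(u,[L]))$ then give $\Delta=0$.

{\em Statement 2.} Let $(\ell_u)$ satisfy all edges. Put $\chi(O)=0$ and $\chi(I)=1$. Let $\chi(u,S)$ be $1$ if $\ell_u\in S$, and $0$ otherwise. In each triple, $\chi(M)$ equals $\chi(A)$ or $\chi(C)$. For a small $\theta>0$, give each main rod $M$ the direction in $\Rs^2$ of angle $\theta\chi(M)$. Give the rod $B$ of a triple the direction of angle $\theta(2\chi(M)-\chi(A))$.

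In each triple, either $y=y'=0$ or $y''=0$. So $y'\cdot y''=0$, and the two links between $C$ and $B$ satisfy (\ref{eqrel}) by the signs of their coefficients. For the link between $A$ and $B$, we have $\|y\|=\|y'\|=\rho$, say, and $\|y+y'\|=\rho^2$. Thus $\Phi\leq\rho^4-\eta\rho^2\leq0$ for small $\theta$. Lemma \ref{lemlinks} now applies.

{\em Statement 3.} Suppose that $\Delta>0$, and that the directions of the main rods lie in $\Rs^k$. Put $\zeta_M=(d_M-d_O)/\Delta$. Then $\zeta_O=0$, $\|\zeta_I\|=1$ and $\|\zeta_M\|\leq\sqrt2$. By (\ref{eqright}), each triple satisfies
\begin{equation}\label{eqzeta}
|(\zeta_A-\zeta_M)\cdot(\zeta_C-\zeta_M)|\leq48\sqrt\eta.
\end{equation}
Define
\[
\Lambda_u=\bigl\{\ell\in[L]:\|\zeta_{(u,\{\ell\})}\|^2\geq1/(2L)\bigr\}.
\]
We claim that the following holds for each edge $uw$, provided $\eta$ is small in terms of $k$ and $L$: the sets $\Lambda_u$ and $\Lambda_w$ have at most $k$ elements, and $\pi_{uw}(\ell)\in\Lambda_w$ for some $\ell\in\Lambda_u$.

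The claim involves only boundedly many vectors in $\Rs^k$. If it were false, we could take a convergent sequence of counterexamples with $\eta\to0$ and with $\pi_{uw}$, $\Lambda_u$ and $\Lambda_w$ constant. In the limit, the products in (\ref{eqzeta}) vanish, so each triple of type (c) gives $\zeta_A=\zeta_M$. For a triple of type (b), let $t_1,\ldots,t_4$ be the side vectors of the corresponding quadrilateral. Consecutive sides are orthogonal and the four sum to zero, so
\[
\|t_1+t_3\|^2=-(t_1+t_3)\cdot(t_2+t_4)=0.
\]
Thus the quadrilateral is a rectangle, possibly degenerate. It follows that the vectors $\zeta_{(u,\{\ell\})}$ are pairwise orthogonal, and that $\zeta_{(u,S)}=\sum_{\ell\in S}\zeta_{(u,\{\ell\})}$. The same holds for $w$. Hence $|\Lambda_u|,|\Lambda_w|\leq k$. Since $\|\zeta_{(u,[L])}\|=1$, some $\ell$ has $\|\zeta_{(u,\{\ell\})}\|^2\geq1/L$. For $\ell'=\pi_{uw}(\ell)$ we get
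\[
\|\zeta_{(w,\{\ell'\})}\|^2=\|\zeta_{(u,\pi_{uw}^{-1}(\ell'))}\|^2\geq1/L.
\]
So $\ell\in\Lambda_u$ and $\ell'\in\Lambda_w$, a contradiction. This proves the claim and fixes $\eta$.

Now choose each $\ell_u$ uniformly and independently from $\Lambda_u$. Each edge is satisfied with probability at least $1/k^2$, so the value is at least $1/k^2$.
\end{proof}

\subsection{A Chain of Square Roots}\label{secchain}

\begin{lem}\label{lemC}
For each $k\geq3$ there is a universally rigid framework $(G,x)$ on $18k-20$ distinct points of the line with the following property. There are configurations $Q$ such that $\|Q^v\|^2=1+x_v^2$ for all $v$, $\mathrm{dist}(Q)>0$ tends to $0$, and
\[
\mathrm{err}(Q)=O\bigl(\mathrm{dist}(Q)^{1+2^{k-2}}\bigr).
\]
\end{lem}

\begin{proof}
{\em The construction.} Let $J=\{1,\ldots,k\}\cup\{2^*,\ldots,k^*\}$, and write $1^*=1$. Let $\Gamma$ be the connected graph on $J$ with the $4k-5$ edges
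\[
\{i^*,(i-1)^*\},\ \ \{i^*,i\},\ \ \{i,i-1\}\quad(2\leq i\leq k),\qquad\{i,(i-2)^*\}\quad(3\leq i\leq k).
\]
To vectors $a_1,\ldots,a_k$ and $b_1=a_1,b_2,\ldots,b_k$ we associate the family $(Z_j)_{j\in J}$ given by
\[
Z_i=a_i,\qquad Z_{i^*}=b_i\ \ (i<k),\qquad Z_{k^*}=2b_k.
\]
Let $(Y_j)$ be the family associated with $a_i=e^i$ and $b_i=e^1+\cdots+e^i$. A family $(Z_j)$ has the same norms as $(Y_j)$, and the same inner products on the edges of $\Gamma$, if and only if
\begin{equation}\label{eqdata}
\begin{gathered}
\|a_i\|^2=1,\qquad\|b_i\|^2=i,\qquad b_i\cdot b_{i-1}=i-1,\qquad b_i\cdot a_i=1,\\
a_i\cdot a_{i-1}=0,\qquad a_i\cdot b_{i-2}=0,
\end{gathered}
\end{equation}
whenever the indices are defined.

Choose $\psi\in\Rs^k$ such that the numbers $u_j=\psi\cdot Y_j/\|Y_j\|^2$ are distinct and non-zero. This is possible because the vectors $Y_j/\|Y_j\|^2$ are distinct and non-zero. Take a rod $M$ with the vertex $o$ at $0$ and a vertex at each $u_j$. Attach a rod $A_j$ to $M$ at $u_j$, and write $y_j=d_{A_j}-d_M$.

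For an edge $\{j,l\}$ of $\Gamma$ and $0<\tau<1$, consider a bar between new vertices $v\in A_j$ and $w\in A_l$. In the notation of Lemma \ref{lemrods}, place them so that
\[
\frac\mu\beta=\tau\,\frac{\|Y_j-Y_l\|^2}{\|Y_j\|^2},\qquad\frac\mu\alpha=(1-\tau)\frac{\|Y_j-Y_l\|^2}{\|Y_l\|^2}.
\]
By (\ref{eqrods}), this bar keeps its length if and only if
\[
\tau\,\frac{\|y_j\|^2}{\|Y_j\|^2}+(1-\tau)\frac{\|y_l\|^2}{\|Y_l\|^2}=\frac{\|y_j-y_l\|^2}{\|Y_j-Y_l\|^2}.
\]
Add two such bars, with different values of $\tau$, for each edge of $\Gamma$. Both keep their lengths if and only if the three ratios are equal. The numbers $x_v$, $x_w$ and $x_v-x_w$ are non-constant rational functions of $\tau$. So the values of $\tau$ can be chosen in turn to make all points distinct. There are $2k+4(4k-5)$ vertices.

{\em Universal rigidity.} Since $\Gamma$ is connected, the ratios in an equivalent framework have a common value $\sigma^2$. Suppose that $\sigma>0$. Then $y_j=\sigma Z_j$, where (\ref{eqdata}) holds. By (\ref{eqdata}),
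\[
\|b_i-b_{i-1}-a_i\|^2=2\,b_{i-1}\cdot a_i.
\]
The right side vanishes for $i=2$. For $i\geq3$ it vanishes once $b_{i-1}=b_{i-2}+a_{i-1}$. So by induction $b_k=b_{k-1}+a_k$. On the other hand, $y_j\cdot d_M=-\|y_j\|^2/2$ gives
\[
a_k\cdot d_M=-\sigma/2,\qquad b_{k-1}\cdot d_M=-\sigma(k-1)/2,\qquad b_k\cdot d_M=-\sigma k,
\]
a contradiction. Hence $\sigma=0$, and the framework is congruent to $(G,x)$.

{\em Approximate solutions.} Let $a_1,g_2,f_2,\ldots,g_k,f_k,f,f'$ be orthonormal, and let $\epsilon>0$ be small. Put
\[
a_2=\epsilon a_1+\sqrt{1-\epsilon^2}\,g_2,\qquad a_i=(f_{i-1}+g_i)/\sqrt2\quad(i\geq3).
\]
Given $b_{i-1}$, let $\omega_i=b_{i-1}\cdot a_i$ and $b_i=\kappa_ib_{i-1}+\kappa'_ia_i+\rho_if_i$, where $\rho_i>0$ and
\[
\kappa_i=\frac{i-1-\omega_i}{i-1-\omega_i^2},\qquad\kappa'_i=\frac{(i-1)(1-\omega_i)}{i-1-\omega_i^2},\qquad\rho_i^2=\frac{2(i-1)\omega_i-i\omega_i^2}{i-1-\omega_i^2}.
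\]
These values give $b_i\cdot b_{i-1}=i-1$, $b_i\cdot a_i=1$ and $\|b_i\|^2=i$. Thus all of (\ref{eqdata}) holds, except that $a_2\cdot a_1=\epsilon$. We have $\omega_2=\epsilon$, $\rho_i^2\asymp\omega_i$ and $\omega_{i+1}=\rho_i/\sqrt2$. Therefore, as $\epsilon\to0$,
\[
\epsilon\asymp\rho_k^{\,2^{k-1}},\qquad\kappa_i=1+O(\rho_i^2),\qquad\kappa'_i=1+O(\rho_i^2).
\]

The vectors $a_1,a_2,b_2,\ldots,a_k,b_k$ are triangular with respect to $a_1,g_2,f_2,\ldots,g_k,f_k$. So a vector $t$ in their span is determined by arbitrary prescribed inner products with them. If these inner products do not depend on $\epsilon$, then
\[
t\cdot f_i=\frac{t\cdot(b_i-b_{i-1}-a_i)}{\rho_i}+O(\rho_i).
\]
Also $t\cdot g_2=O(1)$, and $t\cdot g_i=O(1)-t\cdot f_{i-1}$ for $i\geq3$. Define two such vectors $t$ and $t'$ by
\[
t\cdot Z_j=\|Y_j\|^2,\qquad t'\cdot Z_j=u_j\|Y_j\|^2=\psi\cdot Y_j.
\]
For $t$, the numerator above is $0$ when $i<k$ and is $k$ when $i=k$. For $t'$ it is always $0$. Hence $\|t\|\asymp1/\rho_k$ and $\|t'\|=O(1)$.

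Put $T=t+\|t\|f$ and $\sigma=2/\|T\|\asymp\rho_k$. Take
\[
d_M=-\tfrac\sigma2T,\qquad d_{A_j}=d_M+\sigma Z_j,\qquad Q^o=\frac\sigma2\Bigl(t'-\frac{t'\cdot t}{\|t\|}f\Bigr)+\lambda f'.
\]
Here $\lambda$ is chosen so that $\|Q^o\|=1$, which is possible because the first term is $O(\sigma)$. The directions are unit vectors, since $T\cdot Z_j=\|Z_j\|^2$. They define a configuration $Q$. Moreover,
\[
Q^o\cdot d_M=0,\qquad(Q^o+u_jd_M)\cdot d_{A_j}=\tfrac12\sigma^2u_j\|Y_j\|^2+u_j\bigl(1-\tfrac12\sigma^2\|Y_j\|^2\bigr)=u_j.
\]
These identities give $\|Q^v\|^2=1+x_v^2$, first on $M$ and then on each $A_j$.

Only the two bars for the edge $\{1,2\}$ of $\Gamma$ change length, and $\mathrm{err}(Q)=O(\sigma^2\epsilon)$ by (\ref{eqrods}). All squared distances change by $O(\sigma^2)$. The squared distance from $o$ to a vertex $v\in A_j\setminus M$ changes by exactly $-u_j(x_v-u_j)\sigma^2\|Y_j\|^2$. Thus $\mathrm{dist}(Q)\asymp\sigma^2$, while $\mathrm{err}(Q)=O(\sigma^{2+2^{k-1}})$.
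\end{proof}

\section{Proofs of the Main Results}\label{secproof}

\noindent{\bf Proof of Theorem \ref{thmA}}

Take $G$ and $\Bx$ from Lemma \ref{lemA}. The graph $G^{(r)}$ has $7k+r+2$ vertices and
\[
\binom k2+13k+2+(r-1)(7k+3)+\binom{r-1}2
\]
edges. By Lemma \ref{lemcone}, both statements hold on a neighborhood of the standard lift of $x^0$. \hfill$\Box$

\medskip\noindent{\bf Proof of Corollary \ref{corA}}

The graph in Theorem \ref{thmA} has at most $(k+Cr)^2/2$ edges, for an absolute constant $C$. Taking $k=\lfloor\sqrt{2m}-Cr\rfloor$, when this is positive, and a generic $p\in U$, we get $s_r(m)\geq\sqrt{2m}-O(r)$.

Conversely, let $(G,p)$ have at most $m$ edges, and let $(G,q)$ be equivalent but not congruent to it. Add to $(G,q)$ an edge joining a pair whose distance differs from that in $p$. Theorem \ref{thmbar} gives a framework of dimension at most $\sqrt{2m+2}$ that is still equivalent but not congruent to $(G,p)$. So $s_r(m)\leq\max\{r,\sqrt{2m+2}\}$. \hfill$\Box$

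\medskip\noindent{\bf Proof of Theorem \ref{thmB}}

Let $k=s-r+1$, and take $L$ from Theorem \ref{thmraz} with $\epsilon=1/k^2$. Given a label cover instance, apply Lemma \ref{lemB}, and output $G^{(r)}$ with the standard lift $p^0$ of $x^0$. The radius $\delta'$ of Lemma \ref{lemcone} does not depend on the instance.

Let $p$ be within $\delta'$ of $p^0$. Then $(G^{(r)},p)$ is globally rigid in $\Rs^r$. If the value is $1$, it is not globally rigid in $\Rs^{r+1}$. If the value is less than $1/k^2$, it is globally rigid in $\Rs^{r+k-1}=\Rs^s$. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{thmC}}

Take $(G,x)$ from Lemma \ref{lemC}. For $r=1$, it is universally rigid, is in general position, and satisfies the first statement.

For $r\geq2$, place the axis vertices of $G^{(r)}$ as in the standard lift, and put $p^v=(\lambda_vx_v,\lambda_v,z^v)$. For any $r+1$ vertices, the determinant that tests their affine independence is a polynomial in the $\lambda_v$ and $z^v$. This polynomial is not zero. Indeed, at least two of the vertices lie in $V$. Place two of them at $(x_v,1,0,\ldots,0)$, and send the other vertices of $V$ among the $r+1$ to the missing axis points by taking $\lambda_v=0$. Since the numbers $x_v$ are distinct, the resulting points are affinely independent. Hence we can choose $\lambda_v>0$ and $z^v$ so that $p$ is in general position.

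By Lemma \ref{lemshadow}, $(G^{(r)},p)$ is universally rigid. By the same lemma, the configurations $Q$ of Lemma \ref{lemC} give configurations $q$ with $\mathrm{err}(q)\asymp\mathrm{err}(Q)$ and $\mathrm{dist}(q)\asymp\mathrm{dist}(Q)$. This proves the first statement.

Finally, let $h$ be the singularity degree. By Theorem \ref{thmsturm} and the first statement,
\[
\mathrm{dist}(q)^{2^h}=O(\mathrm{err}(q))=O\bigl(\mathrm{dist}(q)^{1+2^{k-2}}\bigr)
\]
as $\mathrm{dist}(q)\to0$. Hence $2^h\geq1+2^{k-2}$, and so $h\geq k-1$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{an} A.~Y. Alfakih and V.-H. Nguyen. On affine motions and universal rigidity of tensegrity frameworks. {\em Linear Algebra Appl.}, 439, 2013.
\bibitem{ay} A.~Y. Alfakih and Y. Ye. On affine motions and bar frameworks in general position. {\em Linear Algebra Appl.}, 438:31--36, 2013.
\bibitem{almss} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. {\em J. ACM}, 45, 1998.
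\bibitem{bar} A.~I. Barvinok. Problems of distance geometry and convex properties of quadratic maps. {\em Discrete Comput. Geom.}, 13, 1995.
\bibitem{ch} D. Chawin and I. Haviv. New hardness results for low-rank matrix completion. arXiv:2506.18440.
\bibitem{ladder} B. Chen, R. Connelly, S.~J. Gortler, A. Nixon and L. Theran. Universal rigidity of ladders on the line. arXiv:2207.08763.
\bibitem{con82} R. Connelly. Rigidity and energy. {\em Invent. Math.}, 66, 1982.
\bibitem{con05} R. Connelly. Generic global rigidity. {\em Discrete Comput. Geom.}, 33, 2005.
\bibitem{cg} R. Connelly and S.~J. Gortler. Iterative universal rigidity. {\em Discrete Comput. Geom.}, 53, 2015.
\bibitem{cw} R. Connelly and W.~J. Whiteley. Global rigidity: the effect of coning. {\em Discrete Comput. Geom.}, 43, 2010.
\bibitem{djs} G.~Z. Dantas e Moura, T. Jord\'an and C. Silverman. On generic universal rigidity on the line. arXiv:2305.14027.
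\bibitem{gar} D. Garamv\"olgyi. On the global rigidity of tensegrity graphs. {\em Discrete Appl. Math.}, 302, 2021.
\bibitem{ght} S.~J. Gortler, A.~D. Healy and D.~P. Thurston. Characterizing generic global rigidity. {\em Amer. J. Math.}, 132, 2010.
\bibitem{gt} S.~J. Gortler and D.~P. Thurston. Characterizing the universal rigidity of generic frameworks. {\em Discrete Comput. Geom.}, 51, 2014.
\bibitem{hmrw} M. Hardt, R. Meka, P. Raghavendra and B. Weitz. Computational limits for matrix completion. arXiv:1402.2331.
\bibitem{raz} R. Raz. A parallel repetition theorem. {\em SIAM J. Comput.}, 27, 1998.
\bibitem{saxe} J.~B. Saxe. Embeddability of weighted graphs in $k$-space is strongly NP-hard. In {\em Proc. 17th Allerton Conference}, 1979.
\bibitem{sy} A.~M.-C. So and Y. Ye. Theory of semidefinite programming for sensor network localization. {\em Math. Program.}, 109, 2007.
\bibitem{sturm} J.~F. Sturm. Error bounds for linear matrix inequalities. {\em SIAM J. Optim.}, 10, 2000.
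\bibitem{tan} S. Tanigawa. Singularity degree of the positive semidefinite matrix completion problem. {\em SIAM J. Optim.}, 27, 2017.
\bibitem{yz} L. Yan and H. Zhao. One extra dimension suffices for the complete-graph squared-stress. arXiv:2610.06531.
\end{thebibliography}

\end{document}
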